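\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage{times}\usepackage{geometry}

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cnj}[pro]{Conjecture}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\rank}{rank}

\title[Additive Heegaard genus and signed permutations]
{Knots with additive Heegaard genus \\[3pt] from a count of signed permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kobayashi and Rieck that infinitely
many knots $K \subset S^3$ satisfy $g(E(K)) = 2$ and $g(E(K \# K \# K)) = 6$.
Our knots are explicit. By counting homomorphisms to a finite group, we show
that the group of $K \# K \# K$ cannot be generated by five elements.
\end{abstract}
\maketitle

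For a knot $K \subset S^3$, write $E(K)$ for its exterior, $g(E(K))$ for the
Heegaard genus of the exterior, and $t(K) = g(E(K)) - 1$ for its tunnel number.
The connected sum of $k$ copies of $K$ is written $kK$. We will use two
standard inequalities. Given tunnel systems for knots $L_1$ and $L_2$, one
extra tunnel in the decomposing annulus completes them to a system for
$L_1 \# L_2$, so
\begin{equation}
\label{eq:upper}
g(E(L_1 \# L_2)) \leq g(E(L_1)) + g(E(L_2)).
\end{equation}
One side of a Heegaard splitting of $E(K)$ is a handlebody whose fundamental
group surjects onto $\pi_1(E(K))$, so
\begin{equation}
\label{eq:lower}
\rank \pi_1(E(K)) \leq g(E(K)),
\end{equation}
where the rank of a group is the least size of a generating set.

A \emph{$(g,1)$ position} of a knot is a genus $g$ Heegaard splitting of $S^3$
in which each handlebody meets the knot in a single boundary parallel arc.
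Morimoto showed that Inequality~(\ref{eq:upper}) is strict whenever one of the
$L_i$ has a $(t(L_i),1)$ position \cite[Proposition~1.3]{mc}, and he proposed
the converse \cite[Conjecture~1.5]{mc}:

\begin{cnj}[Morimoto]
\label{cnj:mc}
If Inequality~(\ref{eq:upper}) is strict, then one of the knots $L_i$ has a
$(t(L_i),1)$ position.
\end{cnj}

Kobayashi and Rieck disproved this by means of the following theorem.

\begin{thm}[\cite{small}]
\label{thm:main}
Infinitely many knots $K \subset S^3$ satisfy both $g(E(K)) = 2$ and
$g(E(3K)) = 6$.
\end{thm}

Their proof, which they extend to any genus and any number of summands in
\cite{big}, starts from knots of high Hempel distance. It combines distance
bounds for essential surfaces and bridge surfaces with an analysis of strongly
irreducible splittings, weak reduction, and the Swallow Follow Torus Theorem.
Later approaches to the genus of composite knots, such as \cite{ggq} and
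\cite{tt}, also rest on distance or on thin position. For two summands there
are earlier examples, found by Moriah and Rubinstein \cite{mr} using minimal
surfaces and by Morimoto, Sakuma and Yokota \cite{msy} using quantum
invariants.

We take a different route, on which Inequality~(\ref{eq:lower}) is the only
thing we need to know about an arbitrary Heegaard splitting. For each even
$n \geq 4$ we write down a knot $K_n$ and prove:

\begin{thm}
\label{thm:rank}
If $k \geq 1$ and $n > 3k$ is even, then
$$\rank \pi_1(E(kK_n)) = g(E(kK_n)) = 2k.$$
\end{thm}

The knots $K_{10}, K_{12}, K_{14}, \dots$ then give Theorem~\ref{thm:main}.

\begin{rmk}
The $K_n$ lie on a fiber of the figure-eight knot, so they are among Berge's
knots \cite{berge}. Knots on genus one fibers were used by Bowman and Johnson
\cite{bj} to obtain large genus one bridge number, and by Baker, Kobayashi and
Rieck \cite{bkr} to study the growth of $t(kK)$. Our count is an elementary
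form of the familiar bound on rank by twisted cohomology. Pajitnov \cite{paj}
applied twisted homology to the tunnel number of iterated connected sums.
Meridional rank has been bounded using Coxeter quotients by Baader, Blair and
Kjuchukova \cite{bbk}, and using cocycles in a permutation module over
$\mathbb{F}_2$ by Gao, Gu, Li and Wang \cite{gglw}. Our contribution is a
choice of knots and permutations for which the bound is sharp and can be
checked by hand. No result from these papers is used in the proof.
\end{rmk}

For completeness we recall how Kobayashi and Rieck deduce the following; see
\cite[Corollary~1.8]{big}.

\begin{cor}
\label{cor:mc}
Conjecture~\ref{cnj:mc} is false.
\end{cor}

\begin{proof}
Let $K = K_{10}$. By \cite[Theorem~1.2]{crelle}, $g(E(mK)) < m\,g(E(K)) = 2m$
for all large $m$. Take the least $m$ for which this inequality holds; by
Theorem~\ref{thm:rank}, $m \geq 4$. Put $L_1 = 2K$ and $L_2 = (m-2)K$. By
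minimality, Inequality~(\ref{eq:upper}) is strict for the pair $(L_1,L_2)$ and
is an equality for $(L_1,K)$ and for $(L_2,K)$. The two equalities and
\cite[Proposition~1.3]{mc} show that neither $L_i$ has a $(t(L_i),1)$ position.
\end{proof}

\section{The proof.}

Let $F$ be a torus with an open disk removed. Choose disjoint proper arcs
$\alpha$ and $\beta$ that cut $F$ into a disk. Their endpoints alternate on
$\partial F$, so we may label them $p_1,p_2,p_3,p_4$, in order along an arc
$J \subset \partial F$, with $\alpha$ running from $p_1$ to $p_3$ and $\beta$
from $p_4$ to $p_2$. We use $J$ as the base point. Since $F$ collapses to
$J \cup \alpha \cup \beta$, the group $\pi_1(F)$ is free on $u = [\alpha]$ and
$v = [\beta]$.

Close up $\alpha$ along $J$ and push it into the interior of $F$. The resulting
curve misses $\alpha$ and crosses $\beta$ once, next to its terminal point.
The same holds with $\alpha$ and $\beta$ exchanged, and the two closed curves
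cross each other once. Hence Dehn twists $\sigma$ and $\tau$ about these
curves, in suitable directions, act on $\pi_1(F)$ by
$$\sigma(u) = u, \quad \sigma(v) = vu, \qquad\qquad
  \tau(u) = uv, \quad \tau(v) = v.$$
Let $\phi = \tau \circ \sigma$, so that $\phi(u) = uv$ and $\phi(v) = vuv$.

We use one classical fact. If two curves on $F$ cross once, then the open book
whose monodromy is the product of one Dehn twist about each, in either
direction, is $S^3$: its page is a plumbing of two Hopf bands (see, for
example, \cite{etnyre}). For $\phi$ the binding is the figure-eight knot. Thus
$S^3$ is obtained from $F \times [0,2]$ by identifying $(p,2)$ with
$(\phi(p),0)$ and collapsing $\{p\} \times [0,2]$ to a point for each
$p \in \partial F$. The images $H_1$ of $F \times [0,1]$ and $H_2$ of
$F \times [1,2]$ are genus two handlebodies.

Fix an even integer $n \geq 4$ and let $\psi = \sigma^{n-1} \circ \tau^n$. The
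arcs $\xi = \psi(\alpha)$ and $\eta = \psi(\beta)$ cut $F$ into a disk, and
they represent, respectively,
$$x = u\,(vu^{n-1})^n \qquad \mbox{and} \qquad y = vu^{n-1}.$$
The images $D_\xi$ and $D_\eta$ of $\xi \times [1,2]$ and $\eta \times [1,2]$
are disks that cut $H_2$ into a ball. So cutting $H_2$ along $D_\xi$ alone
leaves a solid torus with meridian disk $D_\eta$. We define $K_n$ to be the
core of this solid torus, and we write $G = \pi_1(E(K_n))$.

\begin{lem}
\label{lem:group}
We have $g(E(K_n)) \leq 2$ and
\begin{equation}
\label{eq:group}
G = \big\langle\, u,v \ \big| \ (vu^{n-1})^n = v\,\big(v(uv)^n\big)^n
\,\big\rangle.
\end{equation}
The element $\mu = (uv)^{-n}u^{n-1}$ is a meridian of $K_n$.
\end{lem}

\begin{proof}
By construction, $E(K_n)$ is $H_1$ with a 2-handle attached along
$\partial D_\xi$. This gives the bound on the genus. The projection
$H_1 \to F$ is a homotopy equivalence, and
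$\partial D_\xi = (\xi \times \{1\}) \cup (\phi(\xi) \times \{0\})$. So the
2-handle imposes the relation $x = \phi(x)$. In the same way, the meridian
$\partial D_\eta$ represents $\phi(y)^{-1}y$. Finally,
$$\phi(y) = vuv\,(uv)^{n-1} = v(uv)^n, \qquad
  \phi(x) = uv\,\big(v(uv)^n\big)^n,$$
and substituting gives the stated relation and meridian.
\end{proof}

Let $e_0,\dots,e_n$ be the standard basis of $\mathbb{R}^{n+1}$, and let $W$ be
the group of signed permutation matrices with an even number of minus signs.
Matrices and permutations are composed from right to left. Forgetting the signs
gives a homomorphism $q \colon W \to S_{n+1}$, each of whose fibers has $2^n$
elements. Let $R \in W$ exchange $e_0$ and $e_1$ and fix the other basis
vectors, and put
$$a = (0\ 1)(2\ 3\ \cdots\ n), \qquad b = (0\ 1\ 2\ \cdots\ n).$$
There are $2^{2n}$ ways to lift the pair $(a,b)$ to $W$. The point of the
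construction is that prescribing just three signs makes a lift satisfy the
relation of $G$ and send $\mu$ to $R$.

\begin{lem}
\label{lem:lifts}
There are at least $2^{2n-3}$ homomorphisms $\rho \colon G \to W$ with
$q\rho(u) = a$, $q\rho(v) = b$ and $\rho(\mu) = R$.
\end{lem}

\begin{proof}
Choose $A \in q^{-1}(a)$ and $B \in q^{-1}(b)$ with
$$Ae_0 = e_1, \qquad Ae_1 = e_0, \qquad Be_0 = e_1.$$
There are $2^{n-2}$ choices for $A$ and $2^{n-1}$ for $B$.

Suppose that $C \in W$ and that $q(C)$ has a cycle of length $\ell$. On the
span of the basis vectors in that cycle, $C^\ell$ is multiplication by the
product of the signs along the cycle. If $C$ has no minus sign outside the
cycle, this product is $+1$, by the definition of $W$. We apply this four
times.
\begin{enumerate}
\item $B^{n+1} = 1$, because $b$ is an $(n+1)$-cycle.
\item $A^{n-1} = R$, because $(2\ 3\ \cdots\ n)$ has length $n-1$, and $n-1$ is
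odd.
\item $(BR)^n = 1$, because $BR$ fixes $e_1$ and lies over the $n$-cycle
$(0\ 2\ 3\ \cdots\ n)$.
\item $(AB)^n = 1$. Indeed, $AB$ fixes $e_0$, and $ab$ sends $i \mapsto i+2$
for $1 \leq i \leq n-2$, $n-1 \mapsto 2$ and $n \mapsto 1$. As $n$ is even,
$ab$ is the $n$-cycle $(1\ 3\ \cdots\ n{-}1\ \ 2\ 4\ \cdots\ n)$.
\end{enumerate}
Now send $u \mapsto A$ and $v \mapsto B$. The left side of the relation
in~(\ref{eq:group}) goes to $(BR)^n = 1$, and the right side goes to
$B \cdot B^n = 1$. So we get a homomorphism $G \to W$, and it takes $\mu$ to
$(AB)^{-n}A^{n-1} = R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\Gamma = \pi_1(E(kK_n))$ and $r = \rank \Gamma$. By van Kampen's theorem,
$\Gamma$ is the free product of $k$ copies of $G$ with the $k$ copies of $\mu$
identified. The homomorphisms of Lemma~\ref{lem:lifts} all agree on $\mu$, so
we may choose one on each copy of $G$ independently. This gives
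$2^{k(2n-3)}$ distinct homomorphisms $\Gamma \to W$, all lifting the same
homomorphism $\Gamma \to S_{n+1}$.

On the other hand, a lift is determined by its values on $r$ generators, and
each value lies in a prescribed fiber of $q$. So there are at most $2^{nr}$
lifts. Hence $nr \geq k(2n-3)$, and since $n > 3k$,
$$r \geq 2k - \frac{3k}{n} > 2k-1.$$
With Inequalities~(\ref{eq:upper}) and~(\ref{eq:lower}) and
Lemma~\ref{lem:group}, this gives
$$2k \leq r \leq g(E(kK_n)) \leq k\,g(E(K_n)) \leq 2k. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For even $n \geq 10$, Theorem~\ref{thm:rank} with $k=1$ and $k=3$ gives
$g(E(K_n)) = 2$ and $g(E(3K_n)) = 6$. It remains to see that the $K_n$
represent infinitely many knot types.

Take $\rho$ as in Lemma~\ref{lem:lifts}. The homomorphism
$q\rho \colon G \to S_{n+1}$ sends every meridian to a transposition, and its
image is transitive because it contains $b$. A connected graph on $n+1$
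vertices has at least $n$ edges, so it takes at least $n$ transpositions to
generate a transitive subgroup of $S_{n+1}$. By the Wirtinger presentation,
every diagram of $K_n$ therefore has at least $n$ crossings. Thus the crossing
numbers of the $K_n$ are unbounded.
\end{proof}

\end{document}
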